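\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of rainbow resilience]{A short proof of the resilience of rainbow Hamilton cycles in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the following theorem of Aigner-Horev, Hefetz and Person. Let $H$ be a spanning subgraph of an $n$-vertex $(p,cpn)$-bijumbled graph, with $\delta(H)\geq(1/2+\eps)pn$ and $pn\geq M$, and let each edge of $H$ conflict with at most $\mu pn$ others; here $c$, $\mu$ and $M$ depend only on $\eps$. Then the conflict-free Hamilton cycles of $H$ support an $O_\eps(1/(pn))$-spread probability measure. In particular, $H$ has a rainbow Hamilton cycle under every globally $\mu pn$-bounded colouring.

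Like the original proof, ours applies a known Hamiltonicity criterion for uncoloured graphs to a random subgraph of constant average degree. The simplification lies in the construction of this subgraph: we percolate, discard one small dense set, and give new edges to the few vertices of low degree. Degree regularisation, tree enumeration and the lopsided local lemma are no longer needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{local resilience} of a graph property, studied systematically by Sudakov and Vu~\cite{SV}, measures how many edges an adversary must delete at each vertex in order to destroy it. For Hamiltonicity, the answer in random-like graphs is about half of the edges. Indeed, Lee and Sudakov~\cite{LS} showed that if $p\geq C(\eps)\log n/n$, then asymptotically almost surely every subgraph of $\mathbb G(n,p)$ of the following kind is Hamiltonian.

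\begin{definition}[Dirac subgraphs]
An \emph{$\eps$-Dirac subgraph at density $p$} of an $n$-vertex graph is a spanning subgraph $H$ with $\delta(H)\geq(1/2+\eps)pn$.
\end{definition}

Call an edge-colouring \emph{globally $k$-bounded} if no colour is used more than $k$ times, and call a subgraph \emph{rainbow} if it repeats no colour. Coulson, Keevash, Perarnau and Yepremyan~\cite[Section~7]{CKPY} asked whether the cycle in the theorem of Lee and Sudakov can be chosen to be rainbow under any globally $\mu pn$-bounded colouring, for some $\mu=\mu(\eps)>0$. Aigner-Horev, Hefetz and Person~\cite{AHP} answered this affirmatively, by means of a much stronger theorem on pseudorandom graphs. The purpose of this note is to give a simpler proof of their theorem.

\medskip
\noindent
\textbf{Hamilton cycles in pseudorandom graphs.}
For possibly overlapping sets $A,B\subseteq V(G)$, put $e_G(A,B)=|\{(a,b)\in A\times B:ab\in E(G)\}|$. The graph $G$ is \emph{$(p,\beta)$-bijumbled} if $e_G(A,B)$ always lies within $\beta\sqrt{|A||B|}$ of $p|A||B|$; examples include $(n,d,\lambda)$-graphs, with $p=d/n$ and $\beta=\lambda$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that $(n,d,\lambda)$-graphs are Hamiltonian once $d/\lambda$ exceeds a large constant. The resilient version is due to Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS}, who derive it from a criterion involving only the minimum degree and upper bounds on edge densities (Theorem~\ref{thm:criterion} below).

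\medskip
\noindent
\textbf{Rainbow and conflict-free Hamilton cycles.}
Rainbow Hamilton cycles under globally bounded colourings were found in complete graphs by Albert, Frieze and Reed~\cite{AFR}, in graphs of minimum degree at least $n/2$ by Coulson and Perarnau~\cite{CP}, and in random graphs by Krivelevich, Lee and Sudakov~\cite{KLS}. It is convenient to allow arbitrary forbidden pairs. A \emph{conflict graph over $H$} is a simple graph $\Gamma$ on the vertex set $E(H)$. Two edges \emph{conflict} if they are adjacent in $\Gamma$, and a subgraph of $H$ is \emph{conflict-free} if no two of its edges conflict.

\medskip
\noindent
\textbf{Spread measures.}
A random subgraph $F$ of $H$, or its law, is \emph{$q$-spread} if
$$
 \PP[S\subseteq E(F)]\leq q^{|S|}\qquad\text{for every }S\subseteq E(H).
$$
This notion is due to Talagrand~\cite{Talagrand}. By the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, a family supporting a spread measure survives random sparsification; see~\cite{PSSS} for applications to spanning subgraphs.

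\subsection{Our results}
We reprove the main theorem of~\cite{AHP} in its strongest form.

\begin{theorem}[Spread conflict-free Hamilton cycles~{\cite[Theorems~1.4 and~1.9]{AHP}}]\label{thm:main}
For each $\eps\in(0,1/2)$ there are $c,\mu,L,M>0$, with $M\geq\max\{2L,2/\mu\}$, having the following property. Suppose that $p\in(0,1]$ and $pn\geq M$, that $G$ is an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta\leq cpn$, and that $H$ is an $\eps$-Dirac subgraph of $G$ at density $p$. If $\Gamma$ is a conflict graph over $H$ with $\Delta(\Gamma)\leq\mu pn$, then the conflict-free Hamilton cycles of $H$ support an $L/(pn)$-spread probability measure.

In particular, under any globally $\mu pn$-bounded colouring, $H$ has a rainbow Hamilton cycle, and its rainbow Hamilton cycles support such a measure.
\end{theorem}

The counting and percolation results of~\cite{AHP} follow from Theorem~\ref{thm:main} just as they do there. Let $H_t$ denote the \emph{percolation of $H$ at rate $t$}, in which each edge is kept independently with probability $t$.

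\begin{corollary}[Counting and percolation~\cite{AHP}]\label{cor:companions}
In the setting of Theorem~\ref{thm:main}, the graph $H$ has at least $(pn/L)^n$ conflict-free Hamilton cycles. Moreover, if $D\log n/(pn)\leq t\leq1$, then $H_t$ contains one of them with probability at least $1-\xi_n$, where the constant $D$ and the sequence $\xi_n\to0$ depend only on $\eps$.
\end{corollary}

\subsection{Methodology}
From~\cite{AHP} we keep the idea of passing to a \emph{carrier}: a spread, conflict-free random subgraph of constant average degree, to which the criterion of~\cite{DKLMPS} applies. That criterion is used as a black box in both proofs. It says nothing about conflicts or spread, and some such input is to be expected, since Theorem~\ref{thm:main} without conflicts already implies the resilience theorem of~\cite{DKLMPS} for $(n,d,\lambda)$-graphs. The substance of~\cite{AHP} is the construction of the carrier, and this is the part that we replace. No result of~\cite{AHP} is used.

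One density condition serves for both the host and the carrier.

\begin{definition}[Thin graphs]
An $n$-vertex graph $F$ is \emph{$(d,c)$-thin} if
$$
 e_F(A,B)\leq\frac dn|A||B|+cd\,(|A|+|B|)\qquad\text{for all }A,B\subseteq V(F).
$$
\end{definition}

\begin{theorem}[Conflict-free thin carriers]\label{thm:carrier}
Let $\alpha\in(0,1/2)$, and let the reals $c,\mu,d$ and the integers $K,r$ satisfy
\begin{equation}\label{eq:constants}
 c=\frac{\alpha^2}{6000},\qquad K\geq\frac{48}{c^2},\qquad \mu=\frac1{10K^2},\qquad d\geq\frac1\mu,\qquad \frac d2\leq r\leq d.
\end{equation}
Let $H$ be a $(d,c)$-thin graph with $\delta(H)\geq r$, and let $\Gamma$ be a conflict graph over $H$ with $\Delta(\Gamma)\leq\mu d$. Then there is a $34K/d$-spread random spanning subgraph $F\subseteq H$, every outcome of which is conflict-free, is $(K,3\alpha)$-thin, and satisfies $\delta(F)\geq(r/d-\alpha)K$.
\end{theorem}

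A percolation of $H$ at rate $K/d$ may have three kinds of defects: conflicts, vertices of low degree, and small dense sets. In~\cite{AHP}, all three are excluded by a single conditioning. The degree requirement is increasing while the other two are decreasing, which calls for the lopsided local lemma and, for the spread bound, an extension of it to an additional event. To verify its hypotheses, dense sets of every size are reduced to connected ones, enumerated through spanning trees, and estimated conditionally on a tree being retained. The enumeration in turn needs a bound on the maximum degree, which is arranged by a flow argument.

Our observation is that low degrees and small dense sets need not be excluded. They affect only a small proportion of the vertices, and these vertices can be repaired afterwards. There are three steps.
\begin{enumerate}
\item \emph{Percolation.} We ask that the percolation be conflict-free and leave many edges usable at every vertex. This event is decreasing, and Harris' inequality shows that it has probability at least $2^{-n}$. That is large enough for us to impose, by a plain union bound, the correct edge counts between large sets as well.
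\item \emph{Cleaning.} We delete the edges meeting one largest small dense set. By maximality no other such set survives, and the edge counts between large sets show that few vertices are left with low degree.
\item \emph{Repair.} Each of these vertices chooses $K$ usable edges. As there are few such vertices, we can insist that no vertex is chosen more than $2\alpha K$ times, and then the new edges cannot create a dense set. All constraints in this step can be imposed on pairs of choices, so an independent transversal suffices.
\end{enumerate}
The only probabilistic tools are the inequalities of Markov, Chernoff and Harris. Our numerical constants differ from those of~\cite{AHP}, whose carriers have $16/9$ in place of $34$, for instance. This has no effect on the statement of Theorem~\ref{thm:main}.

\begin{remark}
The individual devices have precedents. Sparse conflict-free subgraphs were used to find Hamilton cycles in~\cite{KLS}. Bounding an increasing event conditionally on a decreasing one is familiar from the Boppana--Spencer proof of Janson's inequality~\cite{BS}. Removing a maximal bad set and orienting a graph by degeneracy are both standard, and spread matchings are used to complete embeddings in~\cite{PSSS}. Lemma~\ref{lem:transversal}, on independent transversals, is essentially known. Up to constants it follows from the local lemma (see Alon~\cite{Alon} for existence and~\cite{HSS,JP} for spread), and the short induction that we include is that of Wanless and Wood~\cite{WW}, who build on an idea of Rosenfeld~\cite{Rosenfeld}.
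\end{remark}

\subsection{Organisation}
Section~\ref{sec:assembly} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:companions} from Theorem~\ref{thm:carrier}, which is proved in Section~\ref{sec:carriers}.

\section{From thin carriers to Hamilton cycles}\label{sec:assembly}
The deductions in this section follow~\cite[Section~2]{AHP}. We state the Hamiltonicity criterion with its sparsity hypothesis written out.

\begin{theorem}[{\cite[Definition~1.3 and Theorem~1.4]{DKLMPS}}]\label{thm:criterion}
For each $\gamma\in(0,1/2)$ there are $\eta,\rho>0$ and an integer $K_0$ with the following property. Let $n>K\geq K_0$ be integers, and let $F$ be an $n$-vertex graph with $\delta(F)\geq(1/2+\gamma)K$ such that
\begin{equation}\label{eq:sparse}
 e_F(U,W)\leq(1+\rho)\frac Kn\max\{\eta n,|U|\}\,|W|
\end{equation}
for all $U,W\subseteq V(F)$ with $\eta K\leq|U|\leq|W|$. Then $F$ is Hamiltonian.
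\end{theorem}

The formulation quoted in~\cite{AHP} asks for~\eqref{eq:sparse} only when $|U|=|W|\leq\eta n$. We verify it for all $|U|\leq|W|$, so either formulation may be used.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta,\rho,K_0$ from Theorem~\ref{thm:criterion} with $\gamma=\eps/4$, and put $\alpha=\min\{\eps/4,\eta\rho/6\}$. Choose $c$, $K\geq K_0$ and $\mu$ according to~\eqref{eq:constants}, and put $L=34K$ and $M=2/\mu=20K^2\geq2L$.

Given $G$, $H$ and $\Gamma$, let $d=pn$ and $r=\lceil(1/2+\eps/2)d\rceil$. Then $d/2\leq r\leq d$ and $\delta(H)\geq r$. Since $H\subseteq G$ and $\sqrt{|A||B|}\leq|A|+|B|$, the graph $H$ is $(d,c)$-thin. Let $F$ be the random subgraph given by Theorem~\ref{thm:carrier}. Every outcome has $\delta(F)\geq(1/2+\eps/4)K$, and whenever $|U|\leq|W|$ thinness gives
$$
 e_F(U,W)\leq\frac Kn\bigl(|U|+6\alpha n\bigr)|W|\leq\frac Kn\bigl(|U|+\rho\eta n\bigr)|W|,
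$$
which implies~\eqref{eq:sparse}. As $n\geq d>K$, every outcome of $F$ is Hamiltonian. Fix a Hamilton cycle in each outcome. The resulting random cycle lies in $F$, and is therefore conflict-free and $L/(pn)$-spread.

For the rainbow assertion, let distinct edges conflict when they share a colour.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:companions}]
Put $q=L/(pn)$. A $q$-spread measure gives each Hamilton cycle mass at most $q^n$, so its support has size at least $q^{-n}$. By~\cite[Theorem~1.6 and Remark~2.2]{FKNP}, there are an absolute constant $C$ and a sequence $\xi_n\to0$ such that, if a family of $n$-subsets of a finite set supports a $q$-spread measure and $Cq\log n\leq t\leq1$, then a binomial random subset of density $t$ contains a member of the family with probability at least $1-\xi_n$. Take $D=CL$.
\end{proof}

\section{Conflict-free carriers through percolation and repair}\label{sec:carriers}
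This section proves Theorem~\ref{thm:carrier}. Throughout, $H$, $\Gamma$ and the constants are as in that theorem, and we write $V=V(H)$, $n=|V|$ and $\theta=K/d<1$. An edge of $H$ is \emph{blocked} by a subgraph $R\subseteq H$ if it conflicts with some edge of $R$. We state one lemma for each of the three steps, combine them, and then prove them in turn.

\begin{lemma}[Percolation]\label{lem:percolation}
There is a $2\theta$-spread random spanning subgraph $R\subseteq H$, every outcome of which has the following properties.
\begin{enumerate}
\item[(R1)] $R$ is conflict-free, and every vertex lies in at least $d/4$ edges of $H$ that are not blocked by $R$.
\item[(R2)] For all $A,B\subseteq V$,
$$
 e_R(A,B)\leq\frac Kn|A||B|+3cKn\qquad\text{and}\qquad e_R(A,V)\geq\theta r|A|-cKn.
$$
\end{enumerate}
\end{lemma}

\begin{lemma}[Cleaning]\label{lem:cleaning}
Every graph $R$ on $V$ satisfying \textup{(R2)} has a $(K,\alpha)$-thin spanning subgraph $R'$ in which at most $14cn/\alpha$ vertices have degree less than $\theta r-\alpha K$.
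\end{lemma}

\begin{lemma}[Repair]\label{lem:repair}
Fix $R\subseteq H$ satisfying \textup{(R1)} and a set $X\subseteq V$ with $|X|\leq14cn/\alpha$. There is a $32\theta$-spread random spanning subgraph $T\subseteq H$ such that, in every outcome, $R\cup T$ is conflict-free, $\deg_T(v)\geq K$ for all $v\in X$, and
\begin{equation}\label{eq:repair}
 e_T(A,B)\leq2\alpha K(|A|+|B|)\qquad\text{for all }A,B\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:carrier}]
Sample $R$ as in Lemma~\ref{lem:percolation}. For each outcome, fix a subgraph $R'$ as in Lemma~\ref{lem:cleaning}, and let $X$ consist of the vertices whose degree in $R'$ is less than $\theta r-\alpha K=(r/d-\alpha)K$. Given $R$, sample $T$ as in Lemma~\ref{lem:repair}, and put $F=R'\cup T$; the two graphs may share edges.

The graph $F$ is conflict-free because $R\cup T$ is. It is $(K,3\alpha)$-thin by~\eqref{eq:repair} and the thinness of $R'$. Vertices outside $X$ have the required degree in $R'$, and vertices of $X$ have degree at least $K$ in $T$. Finally, $T$ is $32\theta$-spread conditionally on each outcome of $R$, so for every $S\subseteq E(H)$,
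\begin{align*}
 \PP[S\subseteq E(F)]
 &\leq\sum_{S'\subseteq S}\PP\bigl[S'\subseteq E(R)\text{ and }S\setminus S'\subseteq E(T)\bigr]\\
 &\leq\sum_{S'\subseteq S}(2\theta)^{|S'|}(32\theta)^{|S\setminus S'|}=(34\theta)^{|S|}.\qedhere
\end{align*}
\end{proof}

\subsection{Percolation without conflicts}
We use two classical inequalities. Harris' inequality~\cite{Harris} states that, in a percolation, two decreasing events are non-negatively correlated, while an increasing and a decreasing event are non-positively correlated. Chernoff's inequality states that if $Y$ is a sum of independent $[0,1]$-valued random variables and $\EE[Y]\leq m$, then
\begin{equation}\label{eq:chernoff}
 \PP\bigl[|Y-\EE[Y]|>\tau m\bigr]\leq2\exp(-\tau^2m/3)\qquad\text{for }0<\tau<1.
\end{equation}
(See~\cite[Theorem~1.1]{DP} for $\EE[Y]=m$; the general case follows by adding constant summands.)

\begin{proof}[Proof of Lemma~\ref{lem:percolation}]
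For each $v\in V$, fix a set $E_v$ of $r$ edges at $v$. Discarding all other edges, we may assume that $E(H)=\bigcup_vE_v$, so that $e(H)\leq dn$. Let $P=H_\theta$.

Let $\cA_v$ be the event that $P$ blocks at most $d/4$ edges of $E_v$, none of which belongs to $P$. Any given edge is blocked with probability at most $\mu d\theta=\mu K$, independently of whether it belongs to $P$. Hence, in expectation, $E_v$ contains at most $\mu Kd$ blocked edges, and at most $\mu Kd\theta=\mu K^2$ blocked edges of $P$. By Markov's inequality,
$$
 \PP[\cA_v]\geq1-4\mu K-\mu K^2\geq\frac12.
$$
The events $\cA_v$ are decreasing. Thus $\cA=\bigcap_v\cA_v$ is decreasing too, and Harris' inequality gives $\PP[\cA]\geq2^{-n}$. Since the sets $E_v$ cover $E(H)$ and $r\geq d/2$, the event $\cA$ implies that $P$ satisfies (R1).

Let $\cB$ be the event that
$$
 |e_P(A,B)-\theta e_H(A,B)|\leq cKn\qquad\text{for all }A,B\subseteq V.
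$$
As $H$ is $(d,c)$-thin and $\delta(H)\geq r$, this event implies that $P$ satisfies (R2). For each of the $4^n$ pairs $(A,B)$, the variable $e_P(A,B)/2$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $\theta e(H)\leq Kn$. Applying~\eqref{eq:chernoff} with $m=Kn$ and $\tau=c/2$, we obtain
$$
 1-\PP[\cB]\leq2\cdot4^n\exp(-c^2Kn/12)\leq2\cdot4^n\exp(-4n)\leq2^{-n-1}.
$$
Consequently, $\PP[\cA\cap\cB]\geq\PP[\cA]/2>0$.

Let $R$ be distributed as $P$ conditioned on $\cA\cap\cB$. For non-empty $S\subseteq E(H)$, the event $\{S\subseteq E(P)\}$ is increasing, so a second application of Harris' inequality gives
\[
 \PP[S\subseteq E(R)]\leq\frac{\PP[\{S\subseteq E(P)\}\cap\cA]}{\PP[\cA]/2}\leq2\theta^{|S|}\leq(2\theta)^{|S|}.\qedhere
\]
\end{proof}

\subsection{Removing a largest dense set}
Property (R2) carries no information about small sets. A maximal choice deals with all of them at once.

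\begin{proof}[Proof of Lemma~\ref{lem:cleaning}]
Let $Z\subseteq V$ be a largest set satisfying
$$
 |Z|\leq\alpha n/2\qquad\text{and}\qquad e_R(Z,Z)\geq\alpha K|Z|;
$$
note that the empty set qualifies. By (R2),
\begin{equation}\label{eq:toZ}
 e_R(A,Z)\leq\alpha K|A|/2+3cKn\qquad\text{for every }A\subseteq V.
\end{equation}
Taking $A=Z$ shows that in fact $|Z|\leq6cn/\alpha\leq\alpha n/4$. Obtain $R'$ from $R$ by deleting all edges that meet $Z$.

To show that $R'$ is $(K,\alpha)$-thin, it suffices to consider $A,B\subseteq V\setminus Z$. Put $U=A\cup B$. If $|U|>\alpha n/4$, then $3cKn\leq\alpha K|U|$, and (R2) gives the required bound. If $|U|\leq\alpha n/4$, then $e_R(A,B)\leq e_R(U,U)\leq\alpha K|U|$, as otherwise $Z\cup U$ would contradict the choice of $Z$.

Let $Y$ be the set of vertices outside $Z$ whose degree in $R'$ is less than $\theta r-\alpha K$. Summing these degrees and using (R2) and~\eqref{eq:toZ}, we find that
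$$
 (\theta r-\alpha K)|Y|\geq e_R(Y,V)-e_R(Y,Z)\geq(\theta r-\alpha K/2)|Y|-4cKn.
$$
Hence $|Y|\leq8cn/\alpha$, and so $|Y\cup Z|\leq14cn/\alpha$.
\end{proof}

\subsection{Repairing the vertices of low degree}
An \emph{independent transversal} of a family of disjoint vertex sets in a graph is an independent set consisting of exactly one vertex from each of them. The proof of the next lemma is the counting argument of~\cite{WW}.

\begin{lemma}[Spread independent transversals]\label{lem:transversal}
Let $\ell>0$, and let $\Lambda$ be a graph with $\Delta(\Lambda)\leq\ell/4$ whose vertex set is partitioned into sets $V_1,\ldots,V_m$ of size at least $\ell$. Then these sets have an independent transversal, and a uniformly random one contains any given $s$ vertices with probability at most $(2/\ell)^s$.
\end{lemma}

\begin{proof}
For $I\subseteq[m]$, let $f(I)$ count the independent transversals of $(V_j)_{j\in I}$, so that $f(\varnothing)=1$. We show by induction on $|I|$ that $f(I\cup\{i\})\geq(\ell/2)f(I)$ for all $i\notin I$. By the induction hypothesis, a vertex of $V_j$, where $j\in I$, lies in at most $f(I\setminus\{j\})\leq2f(I)/\ell$ of the transversals counted by $f(I)$. Each vertex of $V_i$ therefore has a neighbour in at most $f(I)/2$ of these transversals, and it extends all the others. This proves the claim.

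In particular, $f([m])>0$. If $s$ vertices lie in distinct parts, indexed by $I$, then the number of independent transversals containing them is at most $f([m]\setminus I)\leq(2/\ell)^sf([m])$. Otherwise, that number is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We first give each $v\in X$ a list of possible new neighbours. Let $J$ be the bipartite graph between $X$ and a disjoint copy of $V$, in which $v$ is joined to $w$ when $vw$ is an edge of $H$ not blocked by $R$. Since $H$ is $(d,c)$-thin and $|X|/n+c\leq15c/\alpha=\alpha/400$, the number of edges of $J$ between $A\subseteq X$ and $B\subseteq V$ is at most
$$
 e_H(A,B)\leq\frac{|X|}{n}d|B|+cd(|A|+|B|)\leq\frac{\alpha d}{400}(|A|+|B|).
$$
Thus every non-empty subgraph of $J$ has a vertex of degree at most $\alpha d/200$. Delete such vertices one at a time until none is left, and charge each edge to the endpoint that is deleted first. For $v\in X$, let $N_v$ consist of those neighbours $w$ of $v$ in $J$ for which the edge between them is charged to $w$. No vertex of $J$ is charged more than $\alpha d/200$ times, so by (R1),
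\begin{equation}\label{eq:lists}
 \text{each list $N_v$ has size at least $d/8$, and each $w\in V$ lies in at most $\alpha d/200$ lists.}
\end{equation}

Next, define a graph $\Lambda$ with parts $V_{v,i}=\{(v,i,w):w\in N_v\}$, for $v\in X$ and $i\in[K]$. We say that the triple $(v,i,w)$ \emph{represents} the edge $vw$ and has \emph{head} $w$. Join distinct triples $(v,i,w)$ and $(v',i',w')$ if
\begin{enumerate}
\item[(a)] the edges $vw$ and $v'w'$ coincide or conflict, or
\item[(b)] $w=w'$ and $|i-i'|<1/\alpha$.
\end{enumerate}
Every edge of $H$ is represented by at most $2K$ triples. Hence, by~\eqref{eq:lists} and~\eqref{eq:constants},
$$
 \Delta(\Lambda)\leq2K(\mu d+1)+\left(\frac2\alpha+1\right)\frac{\alpha d}{200}\leq\frac{2d}{5K}+\frac{3d}{200}\leq\frac d{32}.
$$
Lemma~\ref{lem:transversal} therefore applies with $\ell=d/8$. Choose an independent transversal uniformly at random, and let $T$ consist of the edges that it represents. For $S\subseteq E(H)$, there are at most $(2K)^{|S|}$ ways to select a triple representing each edge of $S$, and the selected triples are distinct. It follows that
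$$
 \PP[S\subseteq E(T)]\leq(2K)^{|S|}(16/d)^{|S|}=(32\theta)^{|S|}.
$$

By (a), the graph $T$ is conflict-free and contains $K$ distinct edges at each $v\in X$. Since $R$ is conflict-free and blocks no edge of $T$, the union $R\cup T$ is conflict-free. By (b), each vertex is the head of at most $\alpha K+1\leq2\alpha K$ chosen triples. For every pair $(a,b)$ counted by $e_T(A,B)$, the chosen triple representing $ab$ has head $a$ or head $b$. There are at most $2\alpha K|A|$ pairs of the first kind and at most $2\alpha K|B|$ of the second, which proves~\eqref{eq:repair}.
\end{proof}

\end{document}
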